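\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\title[Collineation groups of flag varieties]{Collineation groups of flag
varieties as maximal closed subgroups of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $X=G/P$, where $G$ is a simple algebraic group of rank $\ge 2$ over an
uncountable algebraically closed field $K$ and $P$ is a maximal parabolic
subgroup. Let $H$ be any group of permutations of the set $X(K)$ containing
$G(K)$ and the automorphisms of $K$. We prove in Theorem \ref{main} that
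either $H$ is highly transitive, or it normalizes a simple algebraic group
acting on $X(K)$.

In particular, for every complex rational homogeneous variety of Picard rank
one and dimension $\ge 2$, the group generated by the biregular automorphisms
and the field automorphisms is maximal among the proper closed subgroups of
the symmetric group. For projective spaces this is due to Bogomolov and
Rovinsky.
\end{abstract}
\maketitle

A group of permutations of an infinite set $X$ is $N$-{\sl transitive} if it
has a single orbit on the $N$-tuples of distinct points, and {\sl highly
transitive} if this holds for all $N$. The highly transitive groups are the
dense subgroups of the symmetric group $\Sy_X$ for the topology of pointwise
convergence. So a proper closed subgroup is {\sl maximal closed} exactly when
adjoining any further permutation to it gives a highly transitive group.

Let $G$ be an adjoint simple algebraic group over an algebraically closed
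field $K$, let $P$ be the maximal parabolic subgroup attached to a simple
root $\alpha$, and let $X=G/P$. We identify varieties with their sets of
$K$-points. The $G$-translates of the one-dimensional Schubert variety are
the {\sl lines} of $X$. The {\sl collineation group} of $X$ is generated by
$G$, by $\Aut(K)$ and by the diagram automorphisms fixing $\alpha$; it
permutes the lines. By Steinberg's description of the abstract automorphisms
of $G$ \cite[Theorem 30]{Steinberg}, it is the normalizer of $G$ in $\Sy_X$.

Our main result (Theorem \ref{main} and Corollary \ref{maximal}) implies that
{\it the collineation group is maximal closed in $\Sy_X$, if $K$ is
uncountable, $\dim X\ge 2$ and $G$ lies in no larger simple algebraic group
acting on $X$}. The last condition can always be met by enlarging $G$. There
is no restriction on the type of $G$, on the root $\alpha$ or on the
characteristic, and the proof is the same in all cases.

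The closest earlier results are the following.
\begin{itemize}
\item F.Bogomolov and M.Rovinsky \cite{BogomolovRovinsky} proved the
maximality for infinite projective spaces of dimension $\ge 2$. Their theorem,
which is the starting point of this paper, holds over any field and needs no
field automorphisms. For finite projective spaces the corresponding statement
is due to W.Kantor and T.McDonough \cite{KantorMcDonough}.
\item In the finite case, the passage from projective spaces to the other
flag varieties is part of the work of M.Liebeck, C.Praeger and J.Saxl
\cite{LPS}, which rests on the classification of finite simple groups.
M.Bodirsky and D.Macpherson \cite{BodirskyMacpherson} put forward maximal
closed subgroups as the infinite analogue of that subject.
\item I.Kaplan and P.Simon \cite{KaplanSimon} treated the affine and
projective spaces over $\mathbb Q$ by means of the structure theory of Jordan
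groups. For the projective line see Y.Halevi and I.Kaplan \cite{HaleviKaplan}.
\end{itemize}

The arguments of \cite{BogomolovRovinsky} and \cite{KaplanSimon} use the
fact that the pointwise stabilizer of a hyperplane is transitive on its
complement. This already fails for quadrics, and we argue differently.

{\sc Example.} Let $X$ be a complex flag variety as above, say any of the
eight varieties $E_8/P$. Take any set of $N$-tuples of distinct points which
is invariant under the collineations and is neither empty nor everything; it
need not be constructible. Then every self-bijection of $X$ preserving this
set is a collineation. For the adjacency relation on a Grassmannian this is a
theorem of W.-L.Chow \cite{Chow}.

The proof studies the sets invariant under stabilizers of finite sets in a
non-dense overgroup $H$. A priori these are countable unions of Galois orbits,
so first-order model theory does not apply to them. In \S\S1--2 we develop for
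them versions of several standard tools of stability theory: definability of
types, Morley rank and internality (cf.\ \cite{Pillay}). In \S3 we show that
the lines are among these sets, starting from the device of
\cite{BogomolovRovinsky} of moving as many points as possible into a line. In
\S4 we show the same for the Schubert divisors, and then recover an algebraic
group. The use of elements fixing a line pointwise is modelled on Zilber's
binding groups, see \cite{Poizat}.

\section{Groups containing field automorphisms: definable sets and types}
Until \S5, the field $K$ is uncountable, $k\subset K$ is a countable
algebraically closed subfield, $d=\dim X$, and $H$ is a subgroup of $\Sy_X$
containing $G$ and $\Aut(K/k)$. The pointwise stabilizer in $H$ of a subset
$A\subseteq X$ is denoted by $H_A$. Subvarieties are closed and irreducible.

A {\sl small field} is a countable algebraically closed field $E$ with
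$k\subseteq E\subset K$; put $\Gamma_E=\Aut(K/E)$. For a finite tuple $a$ of
points let $E\gen a$ be the algebraic closure of $E(a)$, and $\dim(a/E)$ its
transcendence degree over $E$. Tuples are {\sl independent} over $E$ if their
dimensions add up. Submodularity of the transcendence degree gives:
\begin{equation}\label{few}
\begin{gathered}
\text{among tuples $b_1,\dots,b_M$ independent over $E$,}\\
\text{at most $\dim(c/E)$ fail to be independent from a given tuple $c$.}
\end{gathered}
\end{equation}

The {\sl locus} of $a\in X^n$ over $E$ is the least $E$-subvariety containing
$a$, and $a$ is a {\sl generic point} of it over $E$. The $\Gamma_E$-orbits in
$X^n$ are the sets of generic points of the $E$-subvarieties, so there are
countably many of them. For a non-empty $\Gamma_E$-invariant set $O$ put
$\dim O=\max_{a\in O}\dim(a/E)$. This number does not change when $E$ grows,
and it vanishes if and only if $O$ is countable (finite sets included).

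A subset $O\subseteq X^n$ is {\sl definable over} a finite set $A\subset X$ if
it is $H_A$-invariant. It is then $\Gamma_{k\gen A}$-invariant. The definable
subsets of $X^n$ form a Boolean algebra on which $H$ acts. The {\sl type}
$p_Z$ of a subvariety $Z\subseteq X^n$ is the following ultrafilter on this
algebra: $O\in p_Z$ if $O$ contains the generic points of $Z$ over $E$. Here
$E$ is any small field such that $Z$ is defined over $E$ and $O$ is
$\Gamma_E$-invariant. Different subvarieties may have the same type. A
definable subset of $X$ is {\sl generic} if it belongs to $p_X$. For finite
$A$ there is exactly one generic $H_A$-orbit; we denote it by $\Omega_A$.

\begin{lemma}\label{majority}
\begin{enumerate}
\item Let $z_1,\dots,z_M$ be independent generic points of $Z$ over a small
field, and let $O$ be definable over $A$. Then, for all but at most $d|A|$
indices $i$, one has $z_i\in O$ if and only if $O\in p_Z$.
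\item For a definable $O\subseteq X$ and a connected algebraic subgroup
$Q\subseteq G$, the $Q$-invariant set
$O^Q:=\{x\mid O\in p_{\overline{Qx}}\}$ is definable.
\end{enumerate}
\end{lemma}
{\it Proof.} (1) follows from \eqref{few}. For (2), take
$g_1,\dots,g_{2d+1}\in Q$ independent and generic over a small field $E$ such
that $Q$ is defined over $E$ and $O$ is $\Gamma_E$-invariant. For any $x$, at
least $d+1$ of them are generic over $E\gen x$. So $x\in O^Q$ if and only if
$x$ lies in the majority of the sets $g_i^{-1}O$. \qed

\begin{lemma}\label{types}
The types are exactly the ultrafilters in which every countable subfamily has
non-empty intersection. In particular, $H$ permutes the types. If $h\in H$,
$hp_Z=p_Y$ and $hp_{Z'}=p_{Y'}$, then $hp_{Z\times Z'}=p_{Y\times Y'}$.
\end{lemma}
{\it Proof.} Countably many members of $p_Z$ contain a common generic point
of $Z$. Conversely, given an ultrafilter $p$ with this intersection property,
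choose a countable intersection $I$ of its members of least dimension $e$. It
is $\Gamma_E$-invariant for some small $E$. Let $Z_1,Z_2,\dots$ be the
$e$-dimensional loci over $E$ of points of $I$. If for each $i$ there were
$O_i\in p\smallsetminus p_{Z_i}$, then $I\cap\bigcap_iO_i$ would have dimension
$<e$. So $p=p_{Z_i}$ for some $i$.

For a definable $O\subseteq X^n\times X^{n'}$ with fibres
$O_x\subseteq X^{n'}$, put $O'=\{x\mid O_x\in p_{Z'}\}$. By Lemma
\ref{majority}(1), $x\in O'$ if and only if $O_x$ contains the majority of a
fixed long finite sequence of independent generic points of $Z'$. So $O'$ is
definable. Clearly, $O\in p_{Z\times Z'}$ if and only if $O'\in p_Z$, and this
description is $H$-equivariant. \qed

\begin{lemma}\label{two-types}
Let $Z,Z'\subseteq X^n$ be $E$-subvarieties with $p_Z\neq p_{Z'}$. Then there
is $Y=Z^a\times(Z')^b$, $a,b\ge 0$, such that the generic points over $E$ of
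$Z\times Y$ and of $Z'\times Y$ lie in different $H$-orbits.
\end{lemma}
{\it Proof.} Otherwise, changing one factor at a time, we see that the generic
points of $Z^M\times(Z')^M$ and of $Z^{2M}$ are $H$-equivalent for each $M$.
Let $O\in p_Z\smallsetminus p_{Z'}$ be definable over $A$, and let $M>2d|A|$.
By Lemma \ref{majority}(1), $O$ contains more than $d|A|$ and omits more than
$d|A|$ of the $2M$ entries of a generic point of $Z^M\times(Z')^M$. Then some
$hO$ does the same for $Z^{2M}$, contradicting that lemma. \qed

\vspace{4mm}

For finite $A$ let $\cl(A)$ be the union of the countable $H_A$-orbits in $X$.
For arbitrary $C\subseteq X$ let $\cl(C)$ be the union of the $\cl(A)$ over
the finite $A\subseteq C$. This operation commutes with $H$. One has
$\cl(\cl(C))=\cl(C)$, since $H_{A\cup A'}$ has countable index in $H_A$ for
finite $A'\subseteq\cl(A)$. The points of $\cl(A)$ are defined over $k\gen A$.
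They are fixed by every connected algebraic subgroup of $G$ fixing $A$
pointwise.

\section{Rank of types and internality}
Let $\mathcal S$ be the set of types of subvarieties of $X$. We give it the
Hausdorff topology whose basic open sets are
$\{p\mid p\supseteq\mathcal O\}$, where $\mathcal O$ is a countable family of
definable sets. The group $H$ acts by homeomorphisms. Put
$\mathcal S_0=\mathcal S$, let $\mathcal S_{i+1}$ be the set of non-isolated
points of $\mathcal S_i$, and let $\rk p=\sup\{i\mid p\in\mathcal S_i\}$. This
rank is $H$-invariant.

Put also $m(p)=\max\{\dim Z\mid p=p_Z\}$. For a subvariety $Z$ let $Z^E$ be
the least $E$-subvariety containing it. The types $p_Z$ and $p_{Z^E}$ contain
the same $\Gamma_E$-invariant definable sets.

\begin{lemma}\label{rank}
\begin{enumerate}
\item $\rk p\le m(p)$ for all $p\in\mathcal S$.
\item If $p_Z\neq p_{Z^E}$, then $\rk p_Z<\rk p_{Z^E}$.
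\item $p_X$ is the only type of maximal rank $\rho$, and $\rho\ge 1$. In
particular, $H$ fixes $p_X$, and $h\Omega_A=\Omega_{hA}$ for $h\in H$.
\item A non-generic $\Gamma_E$-invariant definable set belongs to only
countably many types of rank $\rho-1$, and each of these is fixed by
$\Gamma_E$.
\item A type fixed by $\Gamma_{E_1}$ and by $\Gamma_{E_2}$ is fixed by
$\Gamma_{E_1\cap E_2}$.
\end{enumerate}
\end{lemma}
{\it Proof.} (1) By induction on the rank, it suffices to find a neighborhood
of a given $q=p_V$ in which $m(p)<m(q)$ for all $p\neq q$. Let $V$ be defined
over a small field $F$ of infinite transcendence degree over $k$. Let
$\mathcal O$ consist of the $H_A$-orbits belonging to $q$, for all finite
$A\subset X(F)$. Suppose that $p=p_Z\supseteq\mathcal O$ and $\dim Z=m(p)$.
Then $p_{Z^F}\supseteq\mathcal O$. Both $V$ and $Z^F$ are defined over a small
$F_1\subset F$ of finite transcendence degree over $k$, and $\Gamma_{F_1}$
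moves any finite set into $X(F)$. Hence $p_{Z^F}=q$. If $p\neq q$, then
$Z\neq Z^F$, so $m(p)<\dim Z^F\le m(q)$.

(2) For any small $E'\supseteq E$, some $\sigma\in\Gamma_E$ makes a field of
definition of $Z$ independent from $E'$ over $E$. Then
$(\sigma Z)^{E'}=Z^E$. Therefore $p_{Z^E}$ lies in the closure of the orbit
$\Gamma_Ep_Z$. Being fixed by $\Gamma_E$, it does not belong to this orbit
unless it equals $p_Z$. This proves (2).

(3) If $Z$ is defined over $E$ and $g\in G$ is generic over $E$, then
$(gZ)^E=X$. So $\rk p_Z=\rk p_{gZ}<\rk p_X$ whenever $p_Z\neq p_X$, for
instance when $Z$ is a point.

(4) If the set belongs to $p_Z$, then it belongs to $p_{Z^E}$, so
$p_{Z^E}\neq p_X$. If moreover $\rk p_Z=\rho-1$, then $p_Z=p_{Z^E}$ by (2).

(5) Write the type as $p=p_Z$ with $\dim Z=m(p)$. By the proof of (2),
$p_{Z^{E_i}}=p$, so $Z=Z^{E_i}$. Thus $Z$ is defined over $E_1$ and over
$E_2$, hence over $E_1\cap E_2$. \qed

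\begin{lemma}\label{primitive}
\begin{enumerate}
\item If $u,v\in X(E)$ are distinct and $g\in G$ is generic over $E$, then
$E\gen{gu}\cap E\gen{gv}=E$.
\item Suppose that $\cl(A)\neq A$ for some finite $A$. Then, for any small
$E$, each point of $X$ lies in $\cl(C)$, where $C$ is the set of generic
points of $X$ over $E$.
\end{enumerate}
\end{lemma}
{\it Proof.} Let $u\neq v$ be defined over a small field $E'$, and let $Y$ be
the locus over $E'$ of some $g\in G$. If $\dim(g/E'\gen{gu})=\dim P$, then $Y$
contains the coset $gG_u$ of the stabilizer of $u$. So $Y$ is stable under
right multiplication by $G_u(E')$, and hence by $G_u$. The distinct maximal
subgroups $G_u$ and $G_v$ generate $G$. Therefore
\begin{equation}\label{both}
\dim(g/E'\gen{gu})=\dim(g/E'\gen{gv})=\dim P\ \Longrightarrow\
\text{$g$ is generic over $E'$.}
\end{equation}

(1) Apply \eqref{both} to $E'=E\gen{gu}\cap E\gen{gv}$. As
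$E'\subseteq E\gen g$, we get $E'=E$.

(2) Let $u\in\cl(A)\smallsetminus A$. Enlarge $E$ so that
$A\cup\{u\}\subset X(E)$. Given $x$ non-generic over $E$, choose $g$ with
$gu=x$ and $\dim(g/E\gen x)=\dim P$. Then $x\in\cl(gA)$. As $g$ is not generic,
\eqref{both} gives $\dim(gv/E)>\dim(g/E)-\dim P=\dim(x/E)$ for all $v\in A$.
We conclude by descending induction on $\dim(x/E)$. \qed

\vspace{4mm}

The next statement adapts the classical fact that a type of finite rank is
non-orthogonal to a minimal one, cf.\ \cite[Chapter 2]{Pillay}.

\begin{proposition}\label{internal}
If $\Sigma\subset X$ is definable, uncountable and non-generic, then
$X=\cl(A\cup\Sigma)$ for some finite $A$.
\end{proposition}
{\it Proof. Step 1: a family of definable sets.} Call a tuple
$(z_1,\dots,z_M)$ {\sl general} if $z_{i+1}\in\Omega_{\{z_1,\dots,z_i\}}$ for
all $i$. By Lemma \ref{rank}(3) and induction on $M$, the general tuples form
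one $H$-orbit, that of a generic point of $X^M$. In particular, being general
does not depend on the order of the entries.

Choose $p=p_Z$ of rank $\rho-1$, and independent generic points
$z_1,z_2,\dots$ of $Z$ over a small field $E_0$. A non-generic set $O\in p$
contains all but boundedly many $z_i$, while each $hO$ contains boundedly many
entries of a generic point of $X^M$ (Lemma \ref{majority}(1)). So there is a
largest $j\ge 1$ such that $(z_1,\dots,z_j)$ is general. Put
$T=\{z_1,\dots,z_{j-1}\}$ and $\mathcal Y=H_Tp$. For $q\in\mathcal Y$ put
$$\Phi(q)=\{x\in\Omega_T\mid\Omega_{T\cup\{x\}}\notin q\}.$$
Then $\Phi(hq)=h\Phi(q)$ for $h\in H_T$. The set $\Phi(p)$ is definable, since
the condition $\Omega_{T\cup\{x\}}\notin p$ is decided by the majority of
$z_1,\dots,z_M$ for $M>2dj$. It is $\Gamma_{E_0\gen T}$-invariant and contains
$z_j$, so $\Phi(p)\in p$. If $x$ is generic in $X$ over $E_0\gen{T,z_j}$, then
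$(z_1,\dots,z_{j-1},x,z_j)$ is general and $z_j$ is generic in $Z$ over
$E_0\gen{T,x}$, so $x\notin\Phi(p)$.

Thus each $\Phi(q)$ is a non-generic definable member of $q$, and these sets
cover $\Omega_T$. By Lemma \ref{rank}(4), applied to the complement of
$\Omega_{T\cup\{x\}}$, a point $x$ lies in $\Phi(q)$ for only countably many
$q$, and these $q$ are fixed by $\Gamma_{k\gen{T,x}}$.

{\it Step 2. Let $W\subseteq X$ be a subvariety of positive dimension defined
over a small $E\supseteq k\gen T$, and let $g\in G$ be generic over $E$. Then
no member of $p_{gW}$ is covered by countably many sets $\Phi(q)$.}

Otherwise some $\Phi(q)$ belongs to $p_{gW}$, by Lemma \ref{types}. Then
$gu,gv\in\Phi(q)$ for some $u,v\in W$ independent and generic over $E\gen g$.
The element $g$ is generic over $E'=E\gen{u,v}$. The type $q$ is fixed by
$\Gamma_{E'\gen{gu}}$ and by $\Gamma_{E'\gen{gv}}$, hence by $\Gamma_{E'}$
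(Lemmas \ref{rank}(5) and \ref{primitive}(1)). So $\Phi(q)$ is
$\Gamma_{E'}$-invariant. But it contains $gu$, which is generic in $X$ over
$E'$, a contradiction.

{\it Step 3. Let $\Sigma$ be definable over $A_0\supseteq T$, let $g\in G$ be
generic over $k\gen{A_0}$ and let $x\in X$ be generic over $k\gen{A_0,g}$. Then
$gx,gy\in\Phi(q)$ for some $y\in\Sigma$ and $q\in\mathcal Y$.}

Indeed, $\Sigma\in p_W$ for some $W$ of positive dimension defined over
$k\gen{A_0}$, and then $g\Sigma\cap\Omega_T\in p_{gW}$. By Step 2, there are
uncountably many $q$ such that $\Phi(q)$ meets $g\Sigma$. The union of these
$\Phi(q)$ is definable over $T\cup gA_0$ and belongs to each such $q$. By Lemma
\ref{rank}(4) it is generic, so it contains $gx$.

{\it Step 4.} Consider the triples $(A,b,x)$, where $A\supseteq A_0$ and
$b\subset\Sigma$ are finite and $x$ is generic in $X$ over $k\gen A$. Choose
one for which the orbit $H_{A\cup b}x$ has the least dimension $e$, and suppose
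that $e>0$. Take $g$ generic over $k\gen{A,b,x}$, and $y,q$ as in Step 3. Then
$(A',b',x)=(A\cup g^{-1}T,b\cup\{y\},x)$ is again such a triple. So
$O=H_{A'\cup b'}x\subseteq H_{A\cup b}x$ has dimension $e$. It follows that
$O\in p_W$ for some $e$-dimensional $W$ defined over $k\gen{A,b}$. On the other
hand, $gO\subseteq H_{T\cup\{gy\}}gx$ is covered by the countably many sets
$\Phi(q')$ containing $gy$. This contradicts Step 2.

Thus $x\in\cl(A\cup b)$. Applying $\Gamma_{k\gen A}$, we see that
$\cl(A\cup\Sigma)$ contains all points generic over $k\gen A$. As $\Sigma$ is
non-generic, $x\notin A\cup b$, and Lemma \ref{primitive}(2) finishes the
proof. \qed

\section{A simple algebraic group inside the symmetric group}
This section and the next one are devoted to the proof of the following
theorem.

\begin{theorem}\label{main}
Let $K$ be an uncountable algebraically closed field and $k$ a countable
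algebraically closed subfield. Let $G$ be an adjoint simple algebraic group
over $K$ and $P$ a maximal parabolic subgroup, both defined over the prime
field, such that $X=G/P$ has dimension $\ge 2$. Let $H$ be a subgroup of
$\Sy_X$ containing $G$ and $\Aut(K/k)$.

Then either $H$ is dense in $\Sy_X$, or $H$ has a normal subgroup
$G'\supseteq G$ with the following properties: $G'$ is an adjoint simple
algebraic group over $K$, the inclusion $G\to G'$ is a morphism up to a power
of Frobenius, and the stabilizer $P'\subset G'$ of a point of $X$ is a maximal
parabolic subgroup. In the second case $H$ consists of collineations of
$G'/P'$.
\end{theorem}
{\it Proof.} Fix a maximal torus and a Borel subgroup $S\subset B\subseteq P$
defined over $k$, and let $o\in X$ be the $B$-fixed point. We write $U_\gamma$
for the root subgroups, $s_\gamma$ for the reflections, and
$Q_\gamma=B\cup Bs_\gamma B$ for a simple root $\gamma$. The Schubert line is
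$L=Q_\alpha o$. It is fixed pointwise by the unipotent radical $R$ of
$Q_\alpha$. Since $d\ge 2$, the rank of $G$ is at least $2$ and $R\neq 1$.

\begin{lemma}\label{geometry}
\begin{enumerate}
\item Each $R$-orbit outside $L$ is a $G$-translate of a $B$-orbit of positive
dimension.
\item Each $B$-orbit of positive dimension contains all but one point of some
line.
\item There are a point $x\notin L$ and a connected algebraic subgroup
$J\subset G$ whose set of fixed points is $L\cup\{x\}$.
\end{enumerate}
\end{lemma}
{\it Proof.} (1) For $x\notin L$ the group $Q_\alpha\cap G_x$ contains a
maximal torus of $G$. Moving $x$ by $Q_\alpha$, we may assume that
$S\subset G_x$. Then $G_x$ contains $U_\alpha$ or $U_{-\alpha}$, and moving $x$
by $s_\alpha$ we may assume the former. Now $Bx=RU_\alpha Sx=Rx$, and
$x\neq o$.

(2) Write the orbit as $Bwo$ with $w$ of minimal length. Then $w=w's_\alpha$
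with $w'\alpha>0$, and $U_{w'\alpha}wo=w'(L\smallsetminus\{o\})$.

(3) Let $\beta$ be a simple root adjacent to $\alpha$, and put
$x=s_\beta s_\alpha o$. Let $J$ be generated by the subtorus
$(\ker\alpha)^\circ$ and the $U_\gamma$ with $\gamma>0$,
$\gamma\notin\{\alpha,\beta,s_\beta\alpha\}$. The torus $S$ normalizes $J$.

Write an $S$-fixed point as $wo$ with $w$ of minimal length. For $\gamma>0$
the group $U_\gamma$ moves $wo$ exactly when $w^{-1}\gamma<0$. For a reduced
word $w=s_{\gamma_1}s_{\gamma_2}\cdots$ these roots are
$\gamma_1,s_{\gamma_1}\gamma_2,\dots$. So $J$ fixes $L\cup\{x\}$. If $J$ fixes
$wo$, then $w$ is one of $1$, $s_\alpha$, $s_\beta s_\alpha$,
$s_\alpha s_\beta s_\alpha$. In the last case $s_\alpha\beta=s_\beta\alpha$,
so $w=s_\beta s_\alpha s_\beta$ is not of minimal length. Thus the points fixed
by both $S$ and $J$ are $o$, $s_\alpha o$ and $x$.

Map $X$ injectively into the projectivization of the irreducible
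representation (of the simply connected cover of $G$) whose highest weight is
the fundamental weight $\omega$ of $\alpha$. The line $L$ corresponds to the
span of the weight spaces $\omega$ and $\omega-\alpha$. Let $y\in X$ be fixed
by $J$ but not by $S$. The weights occurring in $y$ differ by multiples of
$\alpha$. The two extreme components of $y$ lie in $\overline{Sy}$, so they
are among the three points above, and must be $o$ and $s_\alpha o$. Hence
$y\in L$. \qed

\vspace{4mm}

For the rest of the proof $H$ is assumed not to be dense.

\begin{lemma}\label{residue}
There is a proper parabolic subgroup $Q\supseteq Q_\alpha$ such that $Qo$ is
definable.
\end{lemma}
{\it Proof.} We first show that some non-generic definable set $O$ belongs to
$p_{\overline\Theta}$ for a $B$-orbit $\Theta$ of positive dimension. Suppose
that there is no such set.

Let $H$ be $N$-transitive but not $(N+1)$-transitive, and let $T\subset L$
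have $N$ elements. The $H_T$-orbits are $R$-invariant. So the non-generic ones
lie in $L$ by Lemma \ref{geometry}(1), and they are countable since they do
not belong to $p_L$. As $H_T$ is not transitive on $X\smallsetminus T$, we get
$\cl(T)\subseteq L$ and
$$X=\cl(T)\cup\Omega_T,\qquad\cl(T)\neq T.$$
By $N$-transitivity the displayed relations hold for all $N$-element sets.

Take $T_0\subset L$ with $N-1$ elements and $x$ as in Lemma \ref{geometry}(3).
There is $y\in\cl(T_0\cup\{x\})$ outside $T_0\cup\{x\}$. It is fixed by $J$,
so $y\in L$. Then $x\notin\cl(T_0\cup\{y\})$, that is,
$x\in\Omega_{T_0\cup\{y\}}$. Hence some element of $H_{T_0}$ sends $(y,x)$ to a
pair $(y',x')$ of independent generic points over $k\gen{T_0}$. But
$y'\in\cl(T_0\cup\{x'\})$, which is impossible. So $O$ exists.

Let $\mathcal F$ be the family of the members of $p_L$ that are constructible.
It is stable under finite intersections and under $Q_\alpha$. Hence among the
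Zariski closures of its members there is a least one,
$Z=\overline{\Sigma_0}$ with $\Sigma_0\in\mathcal F$, and the stabilizer $Q$ of
$Z$ in $G$ contains $Q_\alpha$. The definable set $O^B$ is a finite union of
$B$-orbits, including $\Theta$ but not the open one. By Lemma
\ref{geometry}(2), a translate of it is in $\mathcal F$. So $Z\neq X$ and
$Q\neq G$.

Clearly, $Z\supseteq Qo$. Any irreducible component of $Z$ is the closure of a
$B$-orbit $\Theta'$ of positive dimension, and
$\Theta'\subseteq\Sigma_0^B\subseteq Z$. Choose $g\in G$ such that $\Theta'$
contains all but one point of $gL$. Then $g^{-1}\Sigma_0^B\in\mathcal F$, so
$Z\subseteq g^{-1}Z$, and therefore $g\in Q$. Thus $\Theta'$ meets the closed
$B$-stable set $Qo$, and so lies in it. We get $Z=Qo$, and $Qo=\Sigma_0^Q$ is
definable. \qed

\begin{lemma}\label{almost}
For each $g\in G$ there is a finite set $A_g$ such that
$gx\in\cl(A_g\cup\{x\})$ for all $x\in X$. In particular, the graph of $g$ lies
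in a definable subset of $X^2$ with countable fibres over the first factor.
\end{lemma}
{\it Proof.} The set of such $g$ is closed under products and conjugation, and
$G$ is simple as an abstract group. So it suffices to treat the elements $r$
of the unipotent radical of the group $Q$ of Lemma \ref{residue}. They fix
$\Sigma=Qo$ pointwise.

By Proposition \ref{internal}, $X=\cl(A\cup\Sigma)$ for some finite $A$ over
which $\Sigma$ is definable. So $I=H_{A\cup\Sigma}x$ is countable. Let $h\in H$
fix $A\cup rA\cup\{x\}$ pointwise. Then $h$ normalizes $H_{A\cup\Sigma}$, so
$hI=I$. The commutator $h^{-1}r^{-1}hr$ fixes $A\cup\Sigma$ pointwise, so
$hrx\in rhI=rI$. Thus $A_r=A\cup rA$ works. For the last assertion take the
union of the $H_{A_g}$-translates of the graph. \qed

\begin{lemma}\label{line}
The line $L$ is definable.
\end{lemma}
{\it Proof.} Choose $\Sigma=Qo$ of least dimension as in Lemma \ref{residue},
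and suppose that $\dim\Sigma\ge 2$. Then $\Sigma=G_1/P_1$, where $G_1$ is the
adjoint simple quotient of $Q$ having $\alpha$ as a root and $P_1$ is a maximal
parabolic subgroup. Let $H_1$ be the group induced on $\Sigma$ by its setwise
stabilizer in $H$. It contains $G_1$ and $\Aut(K/k)$.

Take $g\in Q$ acting non-trivially on $\Sigma$, and a definable set $O$ with
countable fibres containing its graph. For any $M$ there are
$x_1,\dots,x_M\in\Sigma$ such that the $2M$ points $x_i,gx_i$ are distinct. If
$H_1$ were dense, some $hO$ would contain $M$ independent generic points of
$\Sigma^2$. For large $M$ this gives $hO\in p_{\Sigma^2}$ by Lemma
\ref{majority}(1), so $hO$ would have an uncountable fibre.

Hence $H_1$ is not dense, and Lemma \ref{residue} applies to $(\Sigma,H_1)$. It
gives a parabolic subgroup $Q'\supseteq Q_\alpha$ such that
$Q'o\subsetneq\Sigma$ is definable for $H_1$, and therefore for $H$. This
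contradicts the choice of $\Sigma$. \qed

\section{Schubert divisors and the end of the proof}
By Lemma \ref{line} and Proposition \ref{internal}, there is a finite set
$A_0$ such that $L$ is definable over $A_0$ and $X=\cl(A_0\cup L)$. Identify
$L$ with $K\cup\{\infty\}$ over $k$; the group $Q_\alpha$ acts on it through
$\mathrm{PGL}_2(K)$. Taking the union of a countable chain, we find a small
field $F$ of infinite transcendence degree over $k$ such that $X(F)$ contains
$A_0$ and the sets $A_g$ for all $g\in G(F)$. For $C\subset K$ put
$[C]=K\cap\cl(X(F)\cup C)$.

\begin{lemma}\label{field}
For every $C\subset K$, the set $[C]$ is an algebraically closed subfield of
$K$ containing $F$.
\end{lemma}
{\it Proof.} By the choice of $F$, the set $[C]$ contains $F$ and is stable
under the maps $x\mapsto ux+v$ with $u,v\in F$.

Let $x,t\in K$ be algebraically independent over $F$, and let $Z\subset L^2$ be
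the graph of the translation by $t$. By Lemma \ref{almost}, $p_Z\neq p_{L^2}$.
Take $Y=Z^a\times(L^2)^b$ as in Lemma \ref{two-types}. It has a generic point
$w$ over $k\gen t$ with all entries in $F\cup(F+t)\subseteq[t]$. By that lemma,
no element of $H$ fixing $w$ and $x$ sends $x+t$ to an element of $K$
transcendental over $F(x,t)$. So the orbit of $x+t$ under the stabilizer of
$A_0$, $w$ and $x$ is a countable subset of $L$. Hence
$x+t\in\cl(A\cup\{x,t\})$ for a finite $A\subset X(F)$.

Applying $\Gamma_{k\gen A}$, we get the same for all $x,t$ algebraically
independent over $k\gen A$. For arbitrary $x,t$ this applies to $x+u$ and $t+v$
with suitable $u,v\in F$. So $[C]$ is closed under addition. The same argument
with dilations shows that it is closed under multiplication. As
$x\mapsto 1/x$ is induced by an element of $G(F)$, the set $[C]$ is a field.

Next, let $c\subset K$ be finite, let $x$ and $y$ each be transcendental over
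$F(c)$, and suppose that $y\in[c,x]$. We claim that $x\in[c,y]$. Indeed,
$y\in\cl(A\cup c\cup\{x\})$ for some finite $A$ with
$A_0\subseteq A\subset X(F)$. If the orbit $H_{A\cup c\cup\{y\}}x\subseteq L$
were uncountable, it would contain some $x'$ transcendental over $F(c,y)$. But
$y$ would be algebraic over $F(c,x')$, which is absurd.

Let $y_1,\dots,y_n$ be algebraically independent over $F$, with elementary
symmetric functions $e_1,\dots,e_n$. Since $e_n\in[e_1,\dots,e_{n-1},y_1]$, the
claim gives $y_1\in\cl(A\cup\{e_1,\dots,e_n\})$ for a finite $A\subset X(F)$.
Again this holds whenever the $y_i$ are algebraically independent over
$k\gen A$. Now let $\theta_1,\dots,\theta_n$ be the conjugates of an element
separable over $[C]$. Choose $u_0,\dots,u_{n-1}\in F$ algebraically independent
over $k\gen{A,\theta_1,\dots,\theta_n}$, and put $y_j=\sum_iu_i\theta_j^i$. The
$y_j$ are conjugate over $[C]$, they are algebraically independent over
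$k\gen A$, and their symmetric functions lie in $[C]$. So $y_1\in[C]$, and
$n=1$.

Finally, in characteristic $\ell>0$ the claim gives $y\in[y^\ell]$ for $y$
transcendental over $F$. A translation by a suitable element of $F$, as above,
extends this to all $y$. So $[C]$ is perfect. \qed

\begin{lemma}\label{divisor}
\begin{enumerate}
\item The complement $D$ of the open $B$-orbit is definable.
\item For any $h\in H$ and any subvariety $Z\subset X$ of dimension $d-1$ there
is a subvariety $Z'$ of dimension $d-1$ with $hp_Z=p_{Z'}$.
\end{enumerate}
\end{lemma}
{\it Proof.} (1) Let $x$ be a generic point over $F$ of a non-open $B$-orbit,
and let $c$ be a transcendence basis of $F\gen x$ over $F$, so $|c|<d$. One has
$x\in\cl(A_0\cup b)$ for a finite $b\subset L$. Applying
$\Gamma_{k\gen{A_0,x}}$, we may assume that $b\subset L(F\gen x)$. By Lemma
\ref{field}, $x\in\cl(A\cup c)$ for some finite $A$ with
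$A_0\subseteq A\subset X(F)$. For $h\in H_A$ we have $hc\subset L$, so
$\dim(hx/k\gen A)\le|c|<d$. Thus $H_Ax$ is non-generic, and the definable set
$(H_Ax)^B$ contains $Bx$ and lies in $D$. Take the union over the non-open
orbits.

(2) We show that $\rk p_V\ge\dim V$ for every subvariety $V$, by induction on
$\dim V$. Let $V$ be defined over $E$, with $\dim V>0$, and let $g$ be generic
over $E$. The divisor $gD$ has affine complement and contains no $E$-point. So
$V\cap gD$ has a component $V'$ of dimension $\dim V-1$, and $(V')^E=V$. As
$gD\in p_{V'}\smallsetminus p_V$, Lemma \ref{rank}(2) gives
$\rk p_V>\rk p_{V'}$.

Consequently $m(hp_Z)\ge\rk p_Z\ge d-1$. Also $p_Z\neq p_X$, because of (1) when
$Z$ is a translate of $D$, and in general because the proof of (1) shows that a
generic point of any proper subvariety lies in a non-generic orbit (enlarge $F$
so that $Z$ is defined over it). Hence $hp_Z\neq p_X$ and $m(hp_Z)=d-1$. \qed

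\vspace{4mm}

Let $w_0$ be the longest element of the Weyl group, and put
$\gamma=-w_0\alpha$. The stabilizer of $w_0o$ contains $S$ and $U_{-\gamma}$
but not $U_\gamma$. So the open set $X^\circ=Q_\gamma w_0o$ has a
$Q_\gamma$-equivariant morphism $\pi:X^\circ\to\mathbb P^1$ whose fibres $W_t$
are the orbits of the unipotent radical of $Q_\gamma$. They are affine spaces
of dimension $d-1$. The stabilizer $B_t\subset Q_\gamma$ of $t$ is a Borel
subgroup, and it is transitive on $W_t$ and on $X^\circ\smallsetminus W_t$. The
latter set is a translate of $X\smallsetminus D$. So $X^\circ$ is definable,
and there is $n$ such that each $W_t$ is definable over an $n$-element set.

\begin{lemma}\label{pencil}
There is a finite set $A_1$ such that $H_{A_1}$ permutes the fibres of $\pi$.
\end{lemma}
{\it Proof.} Take $t_1,\dots,t_{dn+2}\in K$ algebraically independent over $k$,
and $A_1$ over which $X^\circ$ and all $W_{t_i}$ are definable. Let
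$h\in H_{A_1}$ and $t\in\mathbb P^1$. Write $p_t$ for the type of
$\overline{W_t}$. By Lemma \ref{divisor}(2), $hp_t=p_Z$ with $\dim Z=d-1$.

The non-generic set $hW_t\in p_Z$ is $\Gamma_E$-invariant for some $E$ of
transcendence degree $\le dn$ over $k$. So $Z^E\neq X$, that is, $Z$ is defined
over $E$, and its generic points over $E$ lie in $hW_t$. At least two of the
$t_i$ are transcendental over $E$. If $\pi$ were non-constant on $Z$, then
$hW_t$ would meet both of the corresponding fibres $W_{t_i}=hW_{t_i}$, which is
impossible. So $hp_t=p_{t'}$ for some $t'$. Choose $g\in Q_\gamma$ with
$gt'=t$. Then $f=gh$ preserves $X^\circ$ and fixes $p_t$. It remains to show
that $fW_t=W_t$.

If not, then $f$ or $f^{-1}$ sends some $x\in W_t$ to a point
$x'\in X^\circ\smallsetminus W_t$. Let $Y=(\overline{W_t})^a\times X^b$ with
arbitrary $a,b$, and let $w$ be generic in $Y$ over $k\gen{t,x,x'}$. By Lemma
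\ref{types}, $f$ fixes $p_Y$. The orbits $H_{\{x\}}w$ and $H_{\{x'\}}w$ both
belong to $p_Y$, so $f^{\pm1}$ maps the first onto the second. Thus $(x,w)$ and
$(x',w)$ are $H$-equivalent. A generic element of $B_t$ sends them to generic
points over $k\gen t$ of $\overline{W_t}\times Y$ and of $X\times Y$,
respectively. As $p_t\neq p_X$, this contradicts Lemma \ref{two-types}. \qed

\vspace{4mm}

Let $\mathcal N$ be the set of the elements of $H$ that centralize $H_A$ for
some finite $A$. This is a normal subgroup of $H$.

\begin{lemma}\label{base}
One has $G\subseteq\mathcal N$, and $\mathcal N\cap H_A=1$ for some finite $A$.
\end{lemma}
{\it Proof.} Let $g_1,\dots,g_{2d+3}\in G$ be independent and generic over $k$,
and put $\pi_i=\pi\circ g_i$. The condition $gL\subset X^\circ$ is open and
holds for $g=w_0$. So $\pi_i$ is defined on $L$. Its fibres are affine, so it
is non-constant on $L$, and each of its fibres meets $L$.

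Say that $\pi_i$ {\sl separates} two distinct points $x,y$ if it is defined at
both and $\pi_i(x)\neq\pi_i(y)$. By Lemma \ref{primitive}(1), this is the case
when $g_i$ is generic over $k\gen{x,y}$. So, by \eqref{few}, all but at most
$2d$ of the $\pi_i$ separate $x$ and $y$. In particular, only the identity
preserves every fibre of every $\pi_i$.

Put $A_2=A_0\cup\bigcup_ig_i^{-1}A_1$. The group $H_{A_2}$ preserves $L$ and
permutes the fibres of each $\pi_i$. Hence $H_{A_2\cup L}=1$. For $r\in R$ and
$h\in H_{A_2\cup rA_2}$, the commutator $h^{-1}r^{-1}hr$ lies in
$H_{A_2\cup L}$. So $R\subseteq\mathcal N$, and $G\subseteq\mathcal N$ by the
simplicity of $G$.

Fix $u\in K^\times$ of infinite order, and two elements of $Q_\alpha$ acting on
$L$ by $y\mapsto uy$ and $y\mapsto y+1$. Choose a finite $A\supseteq A_2$ such
that they centralize $H_A$. Let $\nu\in\mathcal N\cap H_A$. It centralizes
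$\Gamma_E$ for some small $E$ over which $u$ and the $g_i$ are defined. So on
$K\smallsetminus E$ it is given by an element $\varphi$ of the perfect closure
of $E(y)$. The identities $\varphi(uy)=u\varphi(y)$ and
$\varphi(y+1)=\varphi(y)+1$ force $\varphi(y)=y$. Thus $\nu$ fixes
$L\smallsetminus L(E)$ pointwise, and it preserves the fibres of each $\pi_j$
over the points outside $\mathbb P^1(E)$.

Now let $W=\pi_i^{-1}(t)$ be an arbitrary fibre. By \eqref{few}, at least
$2d+1$ of the $g_j$ are generic over $k\gen{g_i,t}$. The corresponding $\pi_j$
separate the points of $W$ defined over this field, so they are non-constant on
$W$. Let $x$ be generic in $W$ over $E\gen t$. For these $j$ one has
$\pi_j(x)\notin\mathbb P^1(E)$, so $\pi_j(\nu x)=\pi_j(x)$. Hence $\nu x=x$ and
$\nu W=W$. Therefore $\nu=1$. \qed

\vspace{4mm}

We shall use Weil's theorem on birational group laws \cite{Weil} in the
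following form, due to Hrushovski (see \cite[Theorems 4.13 and 5.23]{Poizat}).
{\it Let $V$ be an irreducible $E$-variety. Suppose that a
$\Gamma_E$-equivariant operation assigns to independent generic points $u,v$ of
$V$ a generic point $uv$, that it is associative on independent triples, and
that each of $u,v,uv$ is rational over the perfect closure of the field
generated over $E$ by the other two. Then there are a connected algebraic group
$G'$ over $E$ and a $\Gamma_E$-equivariant bijection $\iota$ from the generic
points of $G'$ to those of $V$ such that $\iota(gg')=\iota(g)\iota(g')$ for
independent generic $g,g'$.}

Take $A$ as in Lemma \ref{base} and put $E=k\gen A$. Identify
$\nu\in\mathcal N$ with the tuple $\nu A\in X^{|A|}$. The conjugation action of
$\Gamma_E$ on $\mathcal N$ then becomes the Galois action. Products, inverses
and the action on $X$ are $\Gamma_E$-equivariant, so their values are rational
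over the perfect closure of the field generated over $E$ by their arguments.

Let $\delta$ be the maximum of $\dim(\nu/E)$ on $\mathcal N$, and let
$\nu_1,\nu_2,\nu_3$ be independent conjugates of an element attaining it. By
maximality, $u=\nu_1^{-1}\nu_2$ and $v=\nu_2^{-1}\nu_3$ have dimension $\delta$
and are independent. The elements $u$, $v$ and $uv=\nu_1^{-1}\nu_3$ have the
same locus $V$. Weil's theorem gives $G'$ and $\iota$. The formula
$\iota(g)=\iota(gg')\iota(g')^{-1}$, with $g'$ generic over $E\gen g$, extends
$\iota$ to an injective $\Gamma_E$-equivariant homomorphism
$G'\to\mathcal N$. We regard it as an inclusion.

\begin{lemma}\label{normal}
The group $G'$ contains $G$ and is normal in $\mathcal N$.
\end{lemma}
{\it Proof.} We claim that $\nu^{-1}\nu'\in G'$ whenever
$\nu,\nu'\in\mathcal N$ are $\Gamma_E$-conjugate. Let $g\in G'$ be generic over
$E\gen{\nu,\nu'}$. Then $\mu=\nu g$ has dimension $\delta$ over this field, so
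it is independent from $(\nu,\nu')$ over $E$. Hence $(\nu,\mu)$ and
$(\nu',\mu)$ are $\Gamma_E$-conjugate, and $(\nu')^{-1}\mu\in G'$. The claim
follows.

Every element of $G$ has the form $g_1^{-1}g_2$ with $g_1,g_2$ generic in $G$
over $E$, so $G\subseteq G'$. Similarly, for $\nu\in\mathcal N$ every element
of $G'$ has the form $g_1^{-1}g_2$ with $g_1,g_2$ generic in $G'$ over
$E\gen\nu$. The claim applies to $\nu g_1\nu^{-1}$ and $\nu g_2\nu^{-1}$, and
gives $\nu G'\nu^{-1}\subseteq G'$. \qed

\vspace{4mm}

We can now finish the proof of Theorem \ref{main}. The inclusion $G\to G'$ and
the orbit map $G'\to X$, $g\mapsto go$, are $\Gamma_E$-equivariant. So on
generic points they are given by rational maps, up to a power of Frobenius. The
first is a homomorphism, so it is a morphism up to a power of Frobenius. The
stabilizer $P'$ of $o$ is the group of right translations preserving the second
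rational map, so it is closed.

Since $G$ is transitive on $G'/P'$, this variety is complete and $P'$ is
parabolic. Since $G$ is primitive on $X$, the subgroup $P'$ is maximal. As the
action is faithful, $P'$ contains no non-trivial normal subgroup of $G'$. So
$G'$ has trivial radical, trivial center and a single simple factor. It maps
bijectively onto its adjoint group, by which we may replace it. In particular,
it is simple as an abstract group.

For $h\in H$, both $G'$ and $hG'h^{-1}$ are simple normal subgroups of
$\mathcal N$, so they coincide or commute. They cannot commute: $P$ is its own
normalizer, so the centralizer of $G$ in $\Sy_X$ is trivial. Thus $G'$ is
normal in $H$. \qed

\section{Remarks on maximality and on other fields}
Call $(G,P)$ {\sl exceptional} if $\Sy_X$ contains an algebraic group
$G'\neq G$ with the three properties listed in Theorem \ref{main}. In
characteristic zero such a $G'$ acts on $X$ biregularly. So, by \cite{Demazure},
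the exceptional pairs are then the following: type $C_n$ on
$\mathbb P^{2n-1}$, type $B_n$ on the variety of maximal isotropic subspaces,
and type $G_2$ on the five-dimensional quadric. For the factorizations $G'=GP'$
in positive characteristic see \cite{LSS}. In any characteristic the rank of
$G'$ is at most $d$, so an exceptional pair can be enlarged to a
non-exceptional one acting on the same set.

\begin{corollary}\label{maximal}
Let $K$ be an uncountable algebraically closed field. If $\dim X\ge 2$ and
$(G,P)$ is not exceptional, then the collineation group of $X$ is maximal among
the proper closed subgroups of $\Sy_X$. It is the only such subgroup containing
$G$ and $\Aut(K/k)$.
\end{corollary}
{\it Proof.} The collineation group preserves the collinear triples, so it is
not dense. By Theorem \ref{main}, it contains every non-dense group containing
$G$ and $\Aut(K/k)$, including its own closure. \qed

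\vspace{4mm}

For bijections with constructible graph, neither the field automorphisms nor
the cardinality assumption is needed.

\begin{corollary}
Let $K$ be any algebraically closed field of characteristic zero. Suppose that
$\dim X\ge 2$ and that $(G,P)$ is not in the above list. Let $\tau$ be a
self-bijection of $X$ with constructible graph which is not a collineation.
Then $G$ and $\tau$ generate a highly transitive group.
\end{corollary}
{\it Proof.} Suppose first that $K$ is uncountable, and let $\tau$ be defined
over $k$. The group $H$ generated by $G$, $\tau$ and $\Aut(K/k)$ is dense by
Theorem \ref{main}, and it normalizes the group generated by $G$ and $\tau$. So
the closure of the latter is a non-trivial closed normal subgroup of $\Sy_X$,
hence equals $\Sy_X$.

If $K$ is countable, extend the scalars to an uncountable algebraically closed
field $K'$. The extension of $\tau$ commutes with $\Aut(K'/K)$, so it does not
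normalize $G(K')$; otherwise $\tau$ would normalize $G(K)$. Given two
$N$-tuples of distinct $K$-points, some word in $\tau^{\pm1}$ and elements of
$G(K')$ therefore sends one to the other. This is a constructible condition on
these elements, defined over $K$, so it has a solution in $G(K)$. \qed

\vspace{4mm}

{\it Remarks.} 1. The assumption $\dim X\ge 2$ enters through Lemma
\ref{geometry}(3) and the non-triviality of $R$. So the question of
\cite{KaplanSimon} on the projective line is not addressed here.

2. Uncountability of $K$ is used throughout \S\S1--2, beginning with Lemma
\ref{types}. For projective spaces, the theorem of \cite{BogomolovRovinsky}
requires neither this assumption, nor algebraic closedness, nor the field
automorphisms. We do not know which of the three can be dropped for an
arbitrary $G/P$.

\begin{thebibliography}{99}
\bibitem{BodirskyMacpherson} M.Bodirsky, D.Macpherson, {\it Reducts of
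structures and maximal-closed permutation groups}, J. Symb. Log. {\bf 81}
(2016), 1087--1114.
\bibitem{BogomolovRovinsky} F.Bogomolov, M.Rovinsky, {\it Collineation group as
a subgroup of the symmetric group}, Cent. Eur. J. Math. {\bf 11} (2013),
17--26; arXiv:1209.0954.
\bibitem{Chow} W.-L.Chow, {\it On the geometry of algebraic homogeneous
spaces}, Ann. of Math. {\bf 50} (1949), 32--67.
\bibitem{Demazure} M.Demazure, {\it Automorphismes et d\'eformations des
vari\'et\'es de Borel}, Invent. Math. {\bf 39} (1977), 179--186.
\bibitem{HaleviKaplan} Y.Halevi, I.Kaplan, {\it A generalization of von
Staudt's theorem on cross-ratios}, arXiv:1803.08520.
\bibitem{KantorMcDonough} W.M.Kantor, T.P.McDonough, {\it On the maximality of
$PSL(d+1,q)$, $d\ge 2$}, J. London Math. Soc. (2) {\bf 8} (1974), 426.
\bibitem{KaplanSimon} I.Kaplan, P.Simon, {\it The affine and projective groups
are maximal}, Trans. Amer. Math. Soc. {\bf 368} (2016), 5229--5245.
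\bibitem{LPS} M.W.Liebeck, C.E.Praeger, J.Saxl, {\it A classification of the
maximal subgroups of the finite alternating and symmetric groups}, J. Algebra
{\bf 111} (1987), 365--383.
\bibitem{LSS} M.W.Liebeck, J.Saxl, G.M.Seitz, {\it Factorizations of simple
algebraic groups}, Trans. Amer. Math. Soc. {\bf 348} (1996), 799--822.
\bibitem{Pillay} A.Pillay, {\it Geometric stability theory}, Oxford Logic
Guides {\bf 32}, Oxford University Press, 1996.
\bibitem{Poizat} B.Poizat, {\it Stable groups}, Math. Surveys Monogr. {\bf 87},
Amer. Math. Soc., 2001.
\bibitem{Steinberg} R.Steinberg, {\it Lectures on Chevalley groups}, Yale
University, 1968.
\bibitem{Weil} A.Weil, {\it On algebraic groups of transformations}, Amer. J.
Math. {\bf 77} (1955), 355--391.
\end{thebibliography}
\end{document}
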